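\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
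\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}

\title[Lefschetz properties up to a bounded error]{Lefschetz properties of complete intersections up to a bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every standard Artinian complete intersection in characteristic $0$ is conjectured to have the weak and the strong Lefschetz property. We prove the weak property up to an explicit error which does not depend on the three largest degrees of the generators, and the strong property up to an error which does not depend on the two largest. The codimension is arbitrary and the equations are not assumed general or reduced. The main tool is a vanishing theorem for rank two bundles on arbitrary complete intersection curves. As an application, the weak Lefschetz property holds for all complete intersections of even socle degree which have codimension $4$ and contain a cubic, or have codimension $5$ and contain two quadrics.
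\end{abstract}

\maketitle

\section*{Introduction}

Stanley \cite{Sta80} and Watanabe \cite{Wat87} showed that a monomial complete intersection over a field $\bK$ of characteristic $0$ satisfies the Hard Lefschetz Theorem. The same is expected (see \cite{RRR91} and \cite[Conjecture 3.46]{bookLef}) for every algebra
$$R=\bK[x_0,\dots,x_n]/(f_0,\dots,f_n)=\bigoplus_{i=0}^NR^i$$
defined by a regular sequence of forms. That is, for $\ell\in R^1$ general, all the maps $\ell^k\cdot:R^i\to R^{i+k}$ should have maximal rank. This is the strong Lefschetz property ($SLP$), and its case $k=1$ is the weak Lefschetz property ($WLP$). The conjecture is known in codimension $2$, and Harima, Migliore, Nagel and Watanabe \cite{HMNW03} proved its weak form in codimension $3$.

We extend these two theorems to every codimension, with an error term that depends only on the degrees of the additional equations. Let $n\geq 2$, let $d_0\geq d_1\geq\dots\geq d_n\geq 2$ be the degrees of the $f_j$, and set
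$$s=\sum_{j\geq 3}(d_j-1),\qquad \delta=\prod_{j\geq3}d_j .$$
Neither number involves $d_0,d_1,d_2$. The socle degree is $N=d_0+d_1+d_2-3+s$. We call \emph{defect} of a linear map the difference between the maximal possible rank and its actual rank.

\begin{thA}
Let $R$ be any complete intersection as above and let $\ell\in R^1$ be general. Then $\ell\cdot:R^i\to R^{i+1}$ has maximal rank whenever
$$|2i+1-N|\geq s-1,$$
and its defect is at most $s\delta$ for every $i$.
\end{thA}

For $s\geq1$ this leaves at most $s-1$ degrees. For instance, for type $(d_0,d_1,d_2,3,3)$ the $WLP$ can fail in at most three degrees, by at most $36$, however large $d_0,d_1,d_2$ are. The analogue for all the powers of $\ell$ is the following.

\begin{thB}
For $k\geq1$ set $s_k=s+\min(d_2,k)-1$ and $\delta_k=\delta\min(d_2,k)$. If $\ell\in R^1$ is general, then $\ell^k\cdot:R^i\to R^{i+k}$ has maximal rank whenever
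$$|2i+k-N|\geq s_k-1,$$
and its defect is at most $s_k\delta_k$ for every $i$. In particular, the number of exceptional degrees and the defect are bounded independently of $k$, $d_0$ and $d_1$.
\end{thB}

When $s$ is small no exceptional degree is left.

\begin{thC}
The algebra $R$ has the weak Lefschetz property in each of the following cases:
\begin{enumerate}[(a)]
\item it has codimension $4$ and $d_3=2$;
\item it has codimension $4$, $d_3=3$ and $N$ is even;
\item it has codimension $5$, $d_3=d_4=2$ and $N$ is even.
\end{enumerate}
\end{thC}

Our proof takes place on the surface $X=V(f_3,\dots,f_n)$. The syzygies of $f_0,f_1,f_2$ form a rank two bundle on $X$, and an element killed by $\ell$ gives a section of a twist of this bundle on the curve $C=X\cap V(\ell)$. For $X=\bP^2$ such sections are excluded by the Grauert--M\"ulich theorem, as in \cite{HMNW03}. When the degrees are equal, Bertini's theorem makes $X$ smooth. When they are not, $X$ can be reducible and nowhere reduced, and the section can vanish on $C_{\mathrm{red}}$. Two ingredients deal with this.

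The first is Theorem \ref{THM:VAN}. It says that on any complete intersection curve a non-zero section of a rank two bundle with nef dual, whose determinant is a twist of $\cO_C$, vanishes at no point. It rests on the stability of $\cO_C$, which we deduce from Stanley's theorem by extracting matrix roots of the equations of $C$. Such roots go back to \cite{Chi78,HUB91}. Commuting linear forms with non-commutative coefficients are also the tool of the recent work \cite{OAI26} on the Eisenbud--Green--Harris conjecture.

The second is the differentiation of the kernel with respect to $\ell$. This is the ker-coker principle with which Bricalli, Favale and Pirola \cite{BFP22} reproved the theorem of Gordan and Noether. We apply it to the syzygy rather than to the kernel element, and we show that the wedge product of the syzygy with its derivative is zero. This last step is close to Hulek's theorem on jumping lines of the second kind \cite{Hul79}, which corresponds to a double plane.

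In higher codimension, much of the earlier work concerns generators of a single degree $d$. For five quadrics the $WLP$ is proved in \cite{AR19} and the $SLP$ in \cite{BFP22}. For six quadrics the $SLP$ in degree $1$ is proved in \cite{BF22}. The injectivity of $\ell\cdot:R^{m-1}\to R^m$ was obtained for $m<d+\lceil d/n\rceil$ in \cite{BM25}. Boij, Migliore, Mir\'o-Roig and Nagel proved it for $m\leq(3d-1)/2$, first in codimension $4$ \cite{BMMN23} and then in general \cite{BMMN26}. For equal degrees Theorem A gives exactly this last range. Its gain is for unequal degrees, where it covers a proportion of the degrees tending to $1$ as $s/N\to0$.

We do not prove the full conjecture. We do show that an error term which is sublinear in $s$ would already imply it, in its strong form (Proposition \ref{PROP:SUBLIN}).

Section \ref{SEC:1} translates the problem into one about vector bundles, and Section \ref{SEC:2} contains the vanishing theorem. Theorem A is proved in Section \ref{SEC:3}, and Theorems B and C in Section \ref{SEC:4}. Section \ref{SEC:5} discusses the error term.

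\section{Complete intersection algebras and syzygy bundles}
\label{SEC:1}

We refer to \cite{bookLef} for the Lefschetz properties and to \cite{HL10} for semistable sheaves. The rank of a general multiplication map does not change under extension of an infinite field, so we assume that $\bK$ is algebraically closed of characteristic $0$. Put $S=\bK[x_0,\dots,x_n]$ with $n\geq2$ and $V=S^1$. Upper indices denote graded pieces.

Let $R=S/(f_0,\dots,f_n)$ be Artinian, with $f_j\in S^{d_j}$ and $d_j\geq 2$. In Sections \ref{SEC:1}--\ref{SEC:3} we only assume $d_0\geq d_1\geq d_2$, and \emph{the other degrees are arbitrary}. We define $s$ and $\delta$ as in the introduction and we set $D=d_0+d_1+d_2$, so that $N=D+s-3$.

\begin{remark}
\label{REM:DUAL}
By Gorenstein duality, the transpose of $\ell^k\cdot:R^i\to R^{i+k}$ is the map $\ell^k\cdot:R^{N-i-k}\to R^{N-i}$. The two maps have the same defect and opposite values of $2i+k-N$.
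\end{remark}

\begin{definition}
Set $T=S/(f_3,\dots,f_n)$ and $X=\Proj T\subseteq\bP^n$. The {\bf syzygy bundle} $\cE$ is defined by the exact sequence
$$0\to\cE\to\bigoplus_{j=0}^2\cO_X(-d_j)\xrightarrow{(f_0,f_1,f_2)}\cO_X\to0 .$$
It is locally free of rank $2$, with $\det\cE=\cO_X(-D)$.
\end{definition}

\begin{example}
If $n=3$, $f_3=x_3^3$ and $d_2>3$, then $X$ is a triple plane for every choice of generators with these degrees. So non-reduced surfaces cannot be avoided, even in Theorem C.
\end{example}

Let $\ell\in V$ be a non-zerodivisor on $T$. Then $B=T/(\ell)$ is the coordinate ring of a complete intersection curve $C_\ell\subseteq\bP^{n-1}$ of degree $\delta$, and
\begin{equation}
\label{EQ:CURVE}
H^0(\cO_{C_\ell}(j))=B^j\ \mbox{ for all } j,\qquad \omega_{C_\ell}=\cO_{C_\ell}(s-2),\qquad \chi(\cO_{C_\ell})=\delta(1-s/2).
\end{equation}

\begin{lemma}
\label{LEM:SYZ}
Set $K_m=\ker(\ell\cdot:R^{m-1}\to R^m)$ and $Z_m=H^0(\cE(m)|_{C_\ell})$. There is a surjection of graded $S$-modules $\bigoplus Z_m\to\bigoplus K_m$. Moreover $\dim K_m\leq\dim K_{m-1}+2\delta$.
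\end{lemma}

\begin{proof}
By \eqref{EQ:CURVE}, an element of $Z_m$ is the reduction modulo $\ell$ of a triple $a_j\in T^{m-d_j}$ such that
\begin{equation}
\label{EQ:SYZ}
a_0f_0+a_1f_1+a_2f_2=\ell q
\end{equation}
for some $q\in T^{m-1}$, which is unique. Replacing $a_j$ by $a_j+\ell b_j$ adds $\sum b_jf_j$ to $q$. So the class of $q$ in $R$ is well defined, and these classes are precisely the elements of $K_m$.

Let $\ell'\in V$ be a non-zerodivisor on $B$. Then $Z_m/\ell'Z_{m-1}$ embeds in the space of sections of $\cE(m)$ on $C_\ell\cap V(\ell')$, which has dimension $2\delta$. Hence $\dim K_m/\ell'K_{m-1}\leq2\delta$.
\end{proof}

\begin{lemma}
\label{LEM:SEMIST}
Assume $d_0\leq d_1+d_2$. Let $Y$ be the normalization of an irreducible component of $X_{\mathrm{red}}$, and let $H$ be the pull-back to $Y$ of the hyperplane class. Then the pull-back $\cE_Y$ of $\cE$ is slope semistable with respect to $H$.
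\end{lemma}

\begin{proof}
Let $\cE_0$ be the syzygy bundle of $u_0^{d_0},u_1^{d_1},u_2^{d_2}$ on $\bP^2$. The syzygies of these forms are generated by the Koszul ones, so a non-zero map $\cO(-b)\to\cE_0$ has $b\geq d_1+d_2\geq D/2$. Thus $\cE_0$ is semistable.

Take $x\in V$ which is not zero on $Y$. Let $Y'$ be the normalization of $Y$ in a finite extension of $\bK(Y)$ containing a $d_j$-th root of $f_j/x^{d_j}$ for $j=0,1,2$. Since $Y'$ is normal, the pull-back of $\cO(1)$ to $Y'$ has regular sections $u_j$ with $u_j^{d_j}=f_j$. They have no common zero and the line bundle is ample, so they define a finite surjective morphism $Y'\to\bP^2$. The bundles $\cE_0$ and $\cE_Y$ have the same pull-back to $Y'$. In characteristic $0$, a bundle is semistable if and only if its pull-back under a finite surjective morphism of normal projective varieties is semistable \cite[Lemma 3.2.2]{HL10}. The claim follows.
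\end{proof}

\section{A vanishing theorem on complete intersection curves}
\label{SEC:2}

In this section $S'$ is a polynomial ring in $n$ variables, $g_3,\dots,g_n$ is any regular sequence of forms of degrees $d_3,\dots,d_n$, and
$$B=S'/(g_3,\dots,g_n),\qquad C=\Proj B.$$
The formulas \eqref{EQ:CURVE} hold for $C$. We will prove the following result.

\begin{theorem}
\label{THM:VAN}
Let $\cG$ be a rank two vector bundle on $C$ such that $\cG^\vee$ is nef and $\det\cG=\cO_C(t)$ for some $t\in\bZ$. Then a non-zero section of $\cG$ vanishes at no point of $C$.
\end{theorem}

Let $C_i$ be the irreducible components of $C_{\mathrm{red}}$. For a coherent sheaf $\cF$ on $C$, let $l_i(\cF)$ be its length at the generic point of $C_i$ and set
$$e(\cF)=\sum_il_i(\cF)\deg C_i,\qquad \varphi(\cF)=\chi(\cF)+\Big(\frac s2-1\Big)e(\cF).$$
Both functions are additive on exact sequences, and $\varphi(\cO_C)=0$. If $\cA$ is a vector bundle, then
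\begin{equation}
\label{EQ:RR}
\chi(\cF\otimes\cA)=\rk(\cA)\chi(\cF)+\sum_il_i(\cF)\deg(\cA|_{C_i}).
\end{equation}
This form of Riemann--Roch holds on any projective curve, as one sees by filtering $\cF$ by sheaves on the reduced components.

\subsection{Stability of the structure sheaf}

We start with a classical construction (see \cite{Chi78,HUB91}).

\begin{lemma}
\label{LEM:ROOT}
For any non-zero form $g$ of degree $d$ there is a square matrix $M$ of linear forms such that $M^d=g\cdot\Id$.
\end{lemma}

\begin{proof}
Write $g=\lambda_1^d+\dots+\lambda_r^d$ with $\lambda_i$ linear, and let $\zeta$ be a primitive $d$-th root of unity. Take $d\times d$ matrices $\alpha,\beta$ with $\alpha^d=\beta^d=1$ and $\alpha\beta=\zeta\beta\alpha$, for instance a diagonal matrix and a cyclic shift. On $(\bK^d)^{\otimes r}$ put
$$E_i=\beta^{\otimes(i-1)}\otimes\alpha\otimes1^{\otimes(r-i)}.$$
Then $E_i^d=1$ and $E_iE_j=\zeta E_jE_i$ for $i<j$. By the $q$-binomial theorem, $ab=\zeta ba$ implies $(a+b)^d=a^d+b^d$. By induction on $r$, the matrix $M=\sum\lambda_iE_i$ has the required property.
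\end{proof}

\begin{proposition}
\label{PROP:STABLE}
If $\cJ\subsetneq\cO_C$ is a non-zero ideal sheaf, then $\varphi(\cJ)<0$.
\end{proposition}

\begin{proof}
Choose linear forms $u,v$ such that $g_3,\dots,g_n,u,v$ is a regular sequence, and let $\pi=(u:v):C\to\bP^1$. Apply Lemma \ref{LEM:ROOT} to each $g_j$ and let the resulting matrices act on different factors of a tensor product. We get a non-zero vector space $W$ of finite dimension and commuting $S'$-linear endomorphisms $t_3,\dots,t_n$ of $S'\otimes W$, of degree $1$, with $t_j^{d_j}=g_j$. (For $n=2$ take $W=\bK$.)

In this way $S'\otimes W$ is a finitely generated graded module over the polynomial ring $\bK[t_3,\dots,t_n,u,v]$ in $n$ variables. The sequence $t_3^{d_3},\dots,t_n^{d_n},u,v$ is regular on it, so the module is free. Its Hilbert series shows that it is generated by $W$ in degree $0$. Therefore
$$B\otimes W\simeq Q\otimes\bK[u,v]\otimes W,\qquad\mbox{where}\quad Q=\bK[t_3,\dots,t_n]/(t_3^{d_3},\dots,t_n^{d_n}),$$
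compatibly with the actions of $u$, $v$ and the $t_j$. The monomial complete intersection $Q$ has socle degree $s$. On $\bP^1$ we obtain
$$\pi_*\cO_C\otimes W=\bigoplus_{k=0}^sQ^k\otimes W\otimes\cO(-k).$$

Put $\cF=\pi_*\cJ\otimes W$. It has rank $e(\cJ)\dim W$. Since the entries of $t_j$ are linear forms and $\cJ$ is an ideal, $t_j$ maps $\cF$ into $\cF(1)$. Let $\cF_k$ be the intersection of $\cF$ with the sum of the summands of index at most $k$. Then
$$\cF_k/\cF_{k-1}\subseteq Q^k\otimes W\otimes\cO(-k).$$
If $r_k$ is the rank of this subsheaf, its degree is at most $-kr_k$. Moreover $t_j$ maps $\cF_k/\cF_{k-1}$ into $(\cF_{k+1}/\cF_k)(1)$. So the generic fibres of these sheaves form a non-zero graded $Q$-submodule of $Q\otimes W\otimes\bK(\bP^1)$. This submodule meets the socle, hence $r_s>0$. By Stanley's theorem \cite{Sta80}, $(\sum t_j)^{s-2k}:Q^k\to Q^{s-k}$ is bijective for $k\leq s/2$, hence $r_k\leq r_{s-k}$. It follows that
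$$\varphi(\cJ)\dim W=\deg\cF+\frac s2\rk\cF\leq\sum_{k=0}^s\Big(\frac s2-k\Big)r_k=\sum_{k<s/2}\Big(\frac s2-k\Big)(r_k-r_{s-k})\leq0 .$$

If $\varphi(\cJ)=0$, then $r_0=r_s>0$ and $\deg\cF_0=0$. So $\cF_0$ has a non-zero section, and then so does $\cJ$. As $H^0(\cO_C)=\bK$, this forces $\cJ=\cO_C$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:VAN}}

Set $\cN=\cG^\vee$. We pass to a cover on which $\cN$ is an extension of two line bundles that are almost nef.

\begin{lemma}
\label{LEM:COVER}
Let $\varepsilon>0$ be rational. There are a finite flat surjective morphism $\rho:C'\to C$, a finite group $G$ acting on $C'$ over $C$, and an exact sequence
$$0\to\cA\to\rho^*\cN\to\cB\to0$$
with $\cA,\cB$ line bundles, such that:
\begin{enumerate}[(a)]
\item $\rho$ is a $G$-torsor over a dense open subset of $C$;
\item on every irreducible component of $C'_{\mathrm{red}}$, both $\cA$ and $\cB$ have degree at least $-\varepsilon\deg\rho^*\cO_C(1)$.
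\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\to C$ be the bundle of rank one quotients of $\cN$. Let $\xi$ be its tautological class and $h$ the pull-back of $\cO_C(1)$. Since $\xi$ is nef and $\xi+ch$ is ample for $c\gg0$, the class $\xi+\varepsilon h$ is ample. Choose $a\geq2$ such that $a(\xi+\varepsilon h)$ is integral and very ample, and let $\Sigma$ be a general divisor in this linear system.

Containing a given fibre of $P\to C$ imposes at least two conditions, so $\Sigma$ contains no fibre. Hence $\Sigma$ is a relative effective Cartier divisor of degree $a$ over $C$. By Bertini's theorem its intersection $\Sigma_i$ with the integral surface $P\times_CC_i$ is integral. In particular the fibres of $\Sigma$ over a dense open subset of $C$ are reduced. On $P\times_CC_i$ we have $h^2=0$, $\xi h=\deg C_i$ and $\xi^2=-t\deg C_i$. The tautological subbundle has class $-th-\xi$, and
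\begin{equation}
\label{EQ:DEG}
(-th-\xi)\cdot\Sigma_i=-a\varepsilon\deg C_i=-\varepsilon\,h\cdot\Sigma_i,\qquad \xi\cdot\Sigma_i\geq0 .
\end{equation}

Let $C'\subset P\times_C\dots\times_CP$ be the scheme of ordered $a$-tuples of points whose sum is the corresponding fibre of $\Sigma$, and let $G$ be the symmetric group on $a$ letters. Locally over $C$, the morphism $C'\to C$ is a base change of the symmetrization map $(\bP^1)^a\to\bP^a$. So it is finite and flat of degree $|G|$, and (a) holds. Let $\cA$ and $\cB$ be the pull-backs of the tautological subbundle and quotient under the first projection $C'\to\Sigma$. By flatness every component of $C'_{\mathrm{red}}$ dominates some $C_i$, so it maps onto $\Sigma_i$. Then (b) follows from \eqref{EQ:DEG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:VAN}]
A non-zero section of $\cG$ is a map $\cN\to\cO_C$ with non-zero image $\cJ$. We have to show that $\cJ=\cO_C$. By Proposition \ref{PROP:STABLE} it is enough to prove $\varphi(\cJ)\geq0$.

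Fix a rational $\varepsilon>0$ and take $\rho$ as in Lemma \ref{LEM:COVER}. For a coherent sheaf $\cF$ on $C'$ define
$$\psi(\cF)=\varphi(\rho_*\cF)-\frac1{|G|}\sum_il_i(\rho_*\cF)\deg\big((\rho_*\cO_{C'})|_{C_i}\big).$$
The function $\psi$ is additive and $G$-invariant, and on sheaves of finite length it is the length. The projection formula and \eqref{EQ:RR} give
\begin{equation}
\label{EQ:PULL}
\psi(\rho^*\cF)=|G|\,\varphi(\cF)\qquad\mbox{for $\cF$ coherent on $C$}.
\end{equation}
By \eqref{EQ:RR} on $C'$ and Lemma \ref{LEM:COVER}(b), we also have
\begin{equation}
\label{EQ:TWIST}
\psi(\cF\otimes\cL)\geq\psi(\cF)-\varepsilon\,e(\rho_*\cF)\qquad\mbox{for $\cF$ coherent on $C'$ and }\cL\in\{\cA,\cB\}.
\end{equation}

We claim that $\psi\leq0$ on all the ideal sheaves of $C'$. Its values on them lie in $\frac1{2|G|}\bZ$ and are bounded above, so there is a maximum. By the identity
$$\psi(\cJ_1+\cJ_2)+\psi(\cJ_1\cap\cJ_2)=\psi(\cJ_1)+\psi(\cJ_2),$$
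the ideals attaining the maximum are closed under sums. Let $\cJ'$ be the largest of them. It is $G$-invariant, and $\cO_{C'}/\cJ'$ has no non-zero subsheaf of finite length.

Over the open set where $\rho$ is a torsor, $\cJ'$ descends to an ideal. Extend this to an ideal $\cJ_0\subseteq\cO_C$ such that $\cO_C/\cJ_0$ has no non-zero subsheaf of finite length. Since $\rho$ is finite and flat, $\cO_{C'}/\rho^*\cJ_0$ has none either. The ideals $\cJ'$ and $\rho^*\cJ_0$ agree on a dense open set, so they are equal. By \eqref{EQ:PULL} and Proposition \ref{PROP:STABLE} we get $\psi(\cJ')=|G|\varphi(\cJ_0)\leq0$, as claimed.

Since $\psi(\cO_{C'})=0$, every quotient of $\cO_{C'}$ has $\psi\geq0$. By \eqref{EQ:TWIST}, every quotient $\cF$ of $\cA$ or of $\cB$ satisfies $\psi(\cF)\geq-\varepsilon\,e(\rho_*\cF)$. Now $\rho^*\cJ$ is a quotient of $\rho^*\cN$, so it is an extension of a quotient of $\cB$ by a quotient of $\cA$. Hence
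$$|G|\,\varphi(\cJ)=\psi(\rho^*\cJ)\geq-\varepsilon\,|G|\,e(\cJ).$$
Letting $\varepsilon$ tend to $0$, we obtain $\varphi(\cJ)\geq0$.
\end{proof}

\section{Complete intersections and weak Lefschetz property}
\label{SEC:3}

We return to the notation of Section \ref{SEC:1}. Fix an integer $m$ and set
$$\cG=\cE(m),\qquad t=2m-D,\qquad\mbox{so that}\quad\det\cG=\cO_X(t).$$
Let $\cM=\ker(V\otimes\cO_X\to\cO_X(1))=\Omega_{\bP^n}(1)|_X$, and recall that $\cM(1)$ is globally generated. The incidence scheme
$$\Gamma=\{(x,\ell)\in X\times V\,|\,\ell(x)=0\}$$
is the total space of $\cM$, and its fibre over $\ell\in V$ is $X\cap V(\ell)$. We keep the same symbols for the pull-backs of $\cG$ and $\cM$. A section $\sigma$ of $\cG$ on $\Gamma$ can be differentiated along the fibres of $\Gamma\to X$, which gives a map $d\sigma:\cM\to\cG$.

\subsection{Restriction to the components of $X$}

The two lemmas below are the usual Grauert--M\"ulich argument (see \cite[Section 3.1]{HL10}). We give the proofs because our linear system need not be complete or very ample.

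Assume $d_0\leq d_1+d_2$ and $t<0$, and let $Y$ and $H$ be as in Lemma \ref{LEM:SEMIST}. By Bertini's theorem, for general $\ell$ the divisor $Y_\ell$ of $\ell$ is a smooth irreducible curve in the smooth locus of $Y$. If $U\subseteq V$ is a non-empty open set of such forms, let $\Gamma_{Y,U}$ be the part of $Y\times_X\Gamma$ over $U$. For a line subbundle $\cL\subset\cG$ on $\Gamma_{Y,U}$, differentiation induces a linear map
$$\beta_\cL:\cM\to\cL^{-1}\otimes(\cG/\cL).$$

\begin{lemma}
\label{LEM:DESC}
If $\beta_\cL=0$, then $\deg(\cL|_{Y_\ell})<0$ for $\ell\in U$.
\end{lemma}

\begin{proof}
The image $Y^\circ$ of $\Gamma_{Y,U}$ in $Y$ is open and contains the curves $Y_\ell$ for $\ell\in U$. The fibre over $y\in Y^\circ$ is open in a vector space. On it, $\cL$ defines a map to the projective line $\bP(\cG_y)$ with zero differential, hence a constant map. As $\Gamma_{Y,U}\to Y^\circ$ has local sections, $\cL$ is the pull-back of a line subbundle of $\cG$ on $Y^\circ$. This extends to a rank one subsheaf $L\subset\cE_Y(m)$. By Lemma \ref{LEM:SEMIST},
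$$\deg(\cL|_{Y_\ell})=L\cdot H\leq tH^2/2<0.\qedhere$$
\end{proof}

\begin{lemma}
\label{LEM:NEF}
For general $\ell\in V$ the bundle $\cG^\vee|_{C_\ell}$ is nef.
\end{lemma}

\begin{proof}
As $Y$ varies, the curves $Y_\ell$ cover the components of $C_\ell$. On a smooth curve in characteristic $0$, a bundle is nef if all its quotient bundles have non-negative degree \cite[Theorem 6.4.15]{Laz04}. Since $t<0$, it is enough to show that $\cG|_{Y_\ell}$ has no line subbundle of positive degree.

Otherwise, after shrinking $U$, the relative Harder--Narasimhan filtration \cite[Theorem 2.3.2]{HL10} gives a line subbundle $\cL\subset\cG$ on $\Gamma_{Y,U}$ of degree $a>0$ on the curves $Y_\ell$. By Lemma \ref{LEM:DESC}, $\beta_\cL$ is not zero on the general $Y_\ell$. Since $\cM(1)$ is globally generated, $\cL^{-1}\otimes(\cG/\cL)(1)$ has a non-zero section on $Y_\ell$. But its degree is $(t+1)H^2-2a<0$.
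\end{proof}

\subsection{Proof of Theorem A}

One more vanishing is needed. Here it is essential to work on the whole curve $C_\ell$, and not on its components.

\begin{lemma}
\label{LEM:HOM}
If $t\leq\min(-1,s-2)$ and $\ell$ is a non-zerodivisor on $T$, then
$$\Hom(\cM|_{C_\ell},\cO_{C_\ell}(t))=0.$$
\end{lemma}

\begin{proof}
On $C_\ell$ we have the exact sequence
$$0\to\cO(t-1)\to V^*\otimes\cO(t)\to\cM^\vee(t)\to0,$$
and $H^0(\cO(t))=0$. So $H^0(\cM^\vee(t))$ is the kernel of $H^1(\cO(t-1))\to V^*\otimes H^1(\cO(t))$. By \eqref{EQ:CURVE} and Serre duality, this map is the transpose of the multiplication $V\otimes B^{s-2-t}\to B^{s-1-t}$. The latter is surjective because $s-2-t\geq0$.
\end{proof}

\begin{theorem}
\label{THM:INJ}
If $2m-D\leq\min(-1,s-2)$, then $\ell\cdot:R^{m-1}\to R^m$ is injective for general $\ell$.
\end{theorem}

\begin{proof}
If $d_0>d_1+d_2$, then $m<D/2<d_0$. In degrees at most $m$ the algebra $R$ then coincides with the one-dimensional Cohen--Macaulay ring $S/(f_1,\dots,f_n)$, on which a general $\ell$ is a non-zerodivisor. So we can assume $d_0\leq d_1+d_2$.

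Suppose that the map is injective for no $\ell$. Take a kernel element over the function field of $V$ and clear denominators. We obtain polynomial maps $q:V\to T^{m-1}$ and $a_j:V\to T^{m-d_j}$ which satisfy \eqref{EQ:SYZ} identically in $\ell$, with $q(\ell)\neq0$ in $R$ for general $\ell$. Thus $\sigma=(a_0,a_1,a_2)$ is a section of $\cG$ on $\Gamma$.

For general $\ell$, the section $\sigma|_{C_\ell}$ is not zero, because the map of Lemma \ref{LEM:SYZ} sends it to the class of $q(\ell)$. By Lemma \ref{LEM:NEF} and Theorem \ref{THM:VAN}, it vanishes at no point of $C_\ell$. On the other hand, the map
$$\sigma\wedge d\sigma:\cM\to\det\cG=\cO(t)$$
restricts to zero on the general $C_\ell$ by Lemma \ref{LEM:HOM}.

Now take any $Y$ as above and a small enough open set $U$. On the variety $\Gamma_{Y,U}$ the section $\sigma$ spans a trivial line subbundle $\cL\subset\cG$, and $\sigma\wedge d\sigma=0$ means that $\beta_\cL=0$. Since $\cL$ has degree $0$ on $Y_\ell$, this contradicts Lemma \ref{LEM:DESC}.
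\end{proof}

\begin{proof}[Proof of Theorem A]
By Remark \ref{REM:DUAL} we can assume $2i+1\leq N$. Put $m=i+1$. Then
$$2i+1-N=t-s+2,$$
so $t\leq s-2$, and the inequality $|2i+1-N|\geq s-1$ is equivalent to $t\leq-1$. The first assertion is therefore Theorem \ref{THM:INJ}. There are at most $s/2$ integers $m$ with $0\leq2m-D\leq s-2$. By Lemma \ref{LEM:SYZ}, the dimension of the kernel grows by at most $2\delta$ at each of them. So the defect is at most $s\delta$.
\end{proof}

\begin{corollary}
If $s\geq1$ and $\ell$ is general, then
$$0\leq\dim R/(\ell)-\max_i\dim R^i\leq s(s-1)\delta .$$
\end{corollary}

\begin{proof}
The Hilbert function of $R$ is unimodal, so the difference is the sum of the defects of the maps $\ell\cdot:R^i\to R^{i+1}$. At most $s-1$ of them are non-zero.
\end{proof}

\section{Powers of a linear form and strong Lefschetz property}
\label{SEC:4}

From now on $d_0\geq\dots\geq d_n$. We reduce powers of $\ell$ to linear forms by the standard device of adding a variable.

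\begin{proof}[Proof of Theorem B]
The case $k=1$ is Theorem A. For $k\geq2$ consider the complete intersection $R'=R[z]/(z^k)$, which has socle degree $N'=N+k-1$. Its three largest degrees are $d_0$, $d_1$ and $\max(d_2,k)$ in some order, so its invariants $s$ and $\delta$ are $s_k$ and $\delta_k$. Up to a scalar, a general linear form of $R'$ is $z-\ell$ with $\ell\in R^1$ general.

We have $R'/(z-\ell)=R/(\ell^k)$. Moreover $\sum_{j<k}r_jz^j$ is killed by $z-\ell$ if and only if $r_j=\ell^{k-1-j}r_{k-1}$ for all $j$ and $\ell^kr_{k-1}=0$. So the maps
$$(z-\ell)\cdot:(R')^{i+k-1}\to(R')^{i+k}\qquad\mbox{and}\qquad\ell^k\cdot:R^i\to R^{i+k}$$
have isomorphic kernels and isomorphic cokernels. Since $2(i+k-1)+1-N'=2i+k-N$, the claim is Theorem A for $R'$.
\end{proof}

As a graded $\bK[\ell]$-module, $R$ is a direct sum of cyclic modules, its Jordan strings. We say that a string has type $[a,b]$ if it is non-zero exactly in the degrees $a,\dots,b$. The $SLP$ asks that $a+b=N$ for every string.

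\begin{corollary}
For general $\ell$, every Jordan string of type $[a,b]$ satisfies
$$|a+b-N|<\sum_{j\geq2}(d_j-1).$$
\end{corollary}

\begin{proof}
Denote the right-hand side by $s'$, so $s'\geq1$ and $s_k\leq s'$ for all $k$. Gorenstein duality exchanges the types $[a,b]$ and $[N-b,N-a]$, so it is enough to exclude $a+b\leq N-s'$. In that case put $k=b-a+1$. Then $2a+k-N\leq1-s'\leq0$, so $\dim R^a\leq\dim R^{a+k}$ and $\ell^k$ is injective on $R^a$ by Theorem B. But $\ell^k$ kills the generator of the string.
\end{proof}

\begin{proof}[Proof of Theorem C]
In case (a) we have $s=1$, and the inequality of Theorem A always holds. In cases (b) and (c) we have $s=2$, and it holds because $2i+1-N$ is odd.
\end{proof}

\section{The error term}
\label{SEC:5}

The interval of degrees left open by Theorem A has length linear in $s$. A counterexample to the conjecture, if there is one, forces linear growth.

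\begin{proposition}
\label{PROP:SUBLIN}
Suppose that the first assertion of Theorem A holds for all complete intersections with $s-1$ replaced by a function $\theta(s)$ such that $\theta(s)/s\to0$. Then every standard Artinian complete intersection over $\bK$ has the strong Lefschetz property.
\end{proposition}

\begin{proof}
Let $R$ be a complete intersection without the $SLP$. For every $\ell\in R^1$, some map $\ell^{N-2i}\cdot:R^i\to R^{N-i}$ is not surjective. So there is a string of type $[a,b]$ with $a>i$ and $b\geq N-i$, and then $a+b\geq N+1$. The types of the strings are constant for $\ell$ in a dense open subset of $R^1$.

Take $\ell_1,\ell_2$ in this subset, acting on the two factors of $R\otimes R$. The tensor product of the two strings of type $[a,b]$ is a direct summand of $R\otimes R$ over $\bK[\ell_1,\ell_2]$. It is isomorphic to
$$\bK[\ell_1,\ell_2]/(\ell_1^{b-a+1},\ell_2^{b-a+1}),$$
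with its generator placed in degree $2a$. Its quotient by $\ell_1+\ell_2$ is non-zero in degree $a+b$. Hence the standard algebra $(R\otimes R)/(\ell_1+\ell_2)$ is non-zero in degree $N+1$.

Now consider $R^{\otimes2r}$, a complete intersection with socle degree $2rN$ and with $s=2rN+O(1)$. Its quotient by a general linear form surjects onto a tensor product of $r$ algebras as above, so it is non-zero in degree $r(N+1)$. For $i=r(N+1)-1$, multiplication from degree $i$ to degree $i+1$ is therefore not surjective. As $i\geq rN$, it does not have maximal rank. But $|2i+1-2rN|=2r-1>\theta(s)$ for $r\gg0$, a contradiction.
\end{proof}

\end{document}
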